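\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\title{Tails and thick points of 4D critical branching Brownian motion\\ by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
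\maketitle

\begin{abstract}
We give short proofs of two theorems of Berestycki, Hutchcroft and Jego on critical branching Brownian motion in $\R^4$. The first identifies the large deviation exponent for the number of pioneers on a small ball, with and without killing. The second states that the $a$-thick points have dimension $(4-a)_+$. Our proofs start from a recursion for the binomial moments of the number of pioneers. We bound its solution from above by an explicit rational function and from below by a direct induction. Moments of logarithmic order then determine the whole tail, including its transition at $a=2$.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Berestycki, Hutchcroft and Jego \cite{BHJ} computed the exponents that describe the multifractal geometry of critical branching Brownian motion in dimension four. Their proof expresses the generating function of the number of pioneers through a nonpositive solution of $\Delta v=v^2$. Such solutions need not be unique, so the probabilistic one has to be identified first. It is then studied through a three-phase analysis of an ODE and a refined asymptotic expansion, and the result is converted into a tail estimate by a new Tauberian theorem.

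The purpose of this paper is to show that the exponents can be obtained without any of these steps. The argument has three parts.
\begin{itemize}
\item We work with the \emph{coefficients} of the generating function. They satisfy a recursion with a positive kernel, so they can be bounded on both sides by induction and no question of uniqueness arises (Section~\ref{S:moments}).

\item We read off the tail from moments of order $k\asymp\log R$. Their growth rate is a differentiable function of $k/\log R$, so the usual tilting argument applies to the \emph{logarithm} of the number of pioneers. First-order estimates suffice, and one computation covers the cases with and without killing (Section~\ref{S:tails}).

\item Tilting places the number of pioneers in a prescribed window, and not only above a prescribed level. The truncation needed to count thick points is therefore included in the one-point estimate, and the two-point estimate reduces to a Chernoff bound (Section~\ref{S:thick}).
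\end{itemize}
No result of \cite{BHJ} is used. We do not revisit its other results, on hitting probabilities, occupation measures and branching random walk.

\subsection{Setup}

Particles move as independent standard Brownian motions in $\R^4$. After an exponential time of mean one, a particle is replaced by zero or two children, each with probability $1/2$. We view the genealogy as a real tree and write $\zeta$ for its extinction time. Under $\P_{x,R}$ the process starts from one particle at $x$, and particles are killed on leaving $B(0,R)$; the value $R=\infty$ means no killing. For rotationally invariant events we also write $\P_{|x|,R}$.

A \textbf{pioneer} of $B(z,r)$ is a point of the tree that lies in the closed ball while none of its strict ancestors does. Their number is $N_{z,r}$, and $N_r=N_{0,r}$. Killing can only remove pioneers.

A stopping time $S$ for a Brownian motion $W$ defines a \textbf{line} $\Lc_S$: the set of points of the tree at which the ancestral path reaches the time $S$. Let $\Fc_S$ be generated by the process with the strict descendants of $\Lc_S$ removed. We use three classical facts.
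\begin{enumerate}
\item[(F1)] \emph{Survival.} $\P(\zeta>u)=2/(2+u)$ for $u\ge0$.
\item[(F2)] \emph{Many-to-one formulae.} The mean of $\#\Lc_S$ is $\P(S<\infty)$. Suppose that particles start from $x$ and are stopped on leaving a ball or annulus $D$, and let $f\ge0$. The mean of the sum of $f$ over the positions of the binary branch points is
\[
Gf(x):=\frac12\,\E_x\int_0^{S_D}f(W_u)\,\d u ,
\]
where $S_D$ is the exit time of $D$. Thus $G$ inverts $-\Delta$ with zero boundary values. Given a branch point, its two subtrees are independent copies of the process started there.
\item[(F3)] \emph{Branching property} (see \cite{Chauvin}). Given $\Fc_S$, the subtrees rooted at the points of $\Lc_S$ are independent branching Brownian motions started from the positions of these points.
\end{enumerate}

\subsection{The tail exponent}

For $a>0$ and $T\in[1,\infty]$ put
\[
\psi_T(a)=\inf_{1\le\tau\le T}\Bigl(2(\tau-1)+\frac a\tau\Bigr).
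\]
Then $\psi_1(a)=a$, while $\psi:=\psi_\infty$ equals $a$ for $a\le2$ and $2\sqrt{2a}-2$ for $a\ge2$.

\begin{theorem}[{\cite[Theorem 1.2]{BHJ}}]\label{T:tail}
Fix $x_0>0$ and $a>0$. As $R\to\infty$,
\begin{align*}
\P_{e^{-x_0}R,\infty}\Bigl(N_1\ge\frac a2(\log R)^2\Bigm|N_1>0\Bigr)&=R^{-\psi(a)+o(1)},\\
\P_{e^{-x_0}R,R}\Bigl(N_1\ge\frac a2(\log R)^2\Bigm|N_1>0\Bigr)&=R^{-a+o(1)}.
\end{align*}
\end{theorem}

The same proof handles every target radius $r\ge1$ and intermediate killing radii; see Theorem~\ref{T:general}.

\paragraph{Context.}
Moment recursions are a standard tool for this model. Le Gall and Merle \cite{LGM} used one to obtain an exponential limit law for the occupation measure of super-Brownian motion in $\R^4$. Chen and Lin \cite{CL} proved the discrete analogue and found the asymptotics of each fixed moment of the number of pioneers. Angel, Hutchcroft and J\'arai \cite{AHJ} used moments of high order to estimate the tail of the local time up to constants in the exponent, and Asselah and Schapira \cite{AS} obtained estimates of that precision for balls. What we add is that the recursion gives the sharp constant for moments of logarithmic order, and that this is enough. To compare two killing radii we use the linear equation satisfied by a difference of generating functions, an idea that appears in \cite[Section 7]{BHJ}.

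\subsection{Thick points}

The set of $a$-thick points is
\[
\Tc_R(a)=\Bigl\{z\in\Z^4:N_{z,1}\ge\frac a2(\log R)^2\Bigr\}.
\]
Write $\log^+n=\log\max(n,1)$.

\begin{theorem}[{\cite[Theorem 1.5]{BHJ}}]\label{T:thick}
Let $z_0\in B(0,R/2)$ and $a\in(0,4]$. Under each of the laws $\P_{z_0,\infty}(\,\cdot\mid\zeta>R^2)$ and $\P_{z_0,R}(\,\cdot\mid\zeta>R^2)$, as $R\to\infty$,
\[
\sup_{z\in\Z^4}\frac{N_{z,1}}{(\log R)^2}\to2
\qquad\text{and}\qquad
\frac{\log^+\#\Tc_R(a)}{\log R}\to4-a
\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}[The endpoint $a=4$]
The statement in \cite{BHJ} has $\log$ in place of $\log^+$. This changes nothing for $a<4$. At $a=4$, a literal reading would add the claim that $\Tc_R(4)$ is nonempty with high probability. We do not prove that claim. The proof in \cite[Section 8.1]{BHJ} does not give it either, since its second moment bound requires $a<4$.
\end{remark}

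The outline of our lower bound follows \cite[Section 8]{BHJ}: a second moment argument for non-backtracking pioneers on finitely many scales, followed by many independent trials. Prescribing a window at every scale is the device of ``perfect points'' of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}.

\subsection{Structure of the paper}

Section~\ref{S:moments} contains all the analytic estimates. Theorem~\ref{T:tail} is proved in Section~\ref{S:tails} and Theorem~\ref{T:thick} in Section~\ref{S:thick}.

\section{Preliminary estimates on the moments}\label{S:moments}

\subsection{The recursion}

Fix $r\ge1$ and $0<b<\infty$. For $x$ in the annulus $D=\{r<|x|<re^b\}$, let $m_k(x)=\E_{x,re^b}\binom{N_r}{k}$. By (F2), $m_1(x)$ is the probability that Brownian motion leaves $D$ through the inner sphere. A set of $k\ge2$ pioneers has a last common ancestor, which is a branch point that splits the set into two nonempty parts. Hence, by (F2) again,
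\[
m_k=G\Bigl[\sum_{i=1}^{k-1}m_im_{k-i}\Bigr],\qquad k\ge2.
\]
Write $|x|=re^t$ and $m_k(x)=|x|^{-2}r^{2k}h_k(t)$. In dimension four,
\[
-\Delta\bigl(|x|^{-2}h(t)\bigr)=|x|^{-4}\bigl(2h'(t)-h''(t)\bigr).
\]
With $\chi(t)=1-e^{-2t}$, the Green function of $h\mapsto2h'-h''$ on $[0,b]$ with zero boundary values is
\begin{equation}\label{E:green}
g(t,u)=\frac{\chi(t\wedge u)\,\chi(b-t\vee u)}{2\chi(b)}\,e^{-2(u-t)_+}.
\end{equation}
The recursion therefore becomes
\begin{equation}\label{E:rec}
h_1(t)=\frac{\chi(b-t)}{\chi(b)},\qquad
h_k(t)=\int_0^bg(t,u)\sum_{i=1}^{k-1}h_i(u)h_{k-i}(u)\,\d u\quad(k\ge2).
\end{equation}
In particular $h_k$ depends on $b$ but not on $r$. For $\sigma>0$ put $w^b_\sigma=\sum_{k\ge1}\sigma^kh_k$. The binomial theorem gives
\begin{equation}\label{E:gf}
\E_{x,re^b}\bigl[(1+\sigma r^{-2})^{N_r}\bigr]=1+|x|^{-2}w^b_\sigma(t).
\end{equation}

To see what to expect, replace $g(t,u)$ by $\frac12\mathbf 1_{\{u<t\}}$ and $h_1$ by $1$. The solution of \eqref{E:rec} is then $h_k=(t/2)^{k-1}$, with generating function $\sigma/(1-\sigma t/2)$. The lemmas below give precise one-sided versions of these two formulae.

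\subsection{Upper bounds}

\begin{lemma}\label{L:upper}
Let $0<\eps<1$ and suppose that $\sigma(b+1/\eps)\le2(1-\eps)$. Then
\[
w^b_\sigma(t)\le\frac{\sigma}{1-\sigma t/(2-2\eps)}\le2\eps,\qquad0\le t\le b.
\]
\end{lemma}

\begin{proof}
The middle expression is $\bar w(t)=2(1-\eps)/(t_*-t)$, where $t_*=2(1-\eps)/\sigma\ge b+1/\eps$. On $[0,b]$ we thus have $\bar w\le2\eps$ and
\[
2\bar w'-\bar w''=\frac{4(1-\eps)}{(t_*-t)^2}\Bigl(1-\frac1{t_*-t}\Bigr)\ge\bar w^2.
\]
Since $\bar w(0)=\sigma$ and $\bar w(b)>0$, it follows that $\bar w\ge\sigma h_1+\int_0^bg(\cdot,u)\bar w(u)^2\d u$. By \eqref{E:rec}, the partial sums $w_n=\sum_{k\le n}\sigma^kh_k$ satisfy $w_{n+1}\le\sigma h_1+\int_0^bg(\cdot,u)w_n(u)^2\d u$, with $w_0=0$. By induction $w_n\le\bar w$ for all $n$.
\end{proof}

The next lemma bounds the effect of moving the killing sphere outwards.

\begin{lemma}\label{L:difference}
Let $0<\eps\le1/5$ and suppose that $\sigma(b+1+1/\eps)\le2(1-\eps)$. Then
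\[
w^{b+1}_\sigma(t)-w^b_\sigma(t)\le e^{-(2-3\eps)(b-t)},\qquad0\le t\le b.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:upper}, both $w=w^b_\sigma$ and $\tilde w=w^{b+1}_\sigma$ are at most $2\eps$. Summing \eqref{E:rec} shows that both solve $2h'-h''=h^2$ with $h(0)=\sigma$. So $f=\tilde w-w$ satisfies
\[
2f'-f''=(w+\tilde w)f,\qquad f(0)=0,\qquad f(b)\le1.
\]
The function $\phi(t)=e^{-(2-3\eps)(b-t)}$ satisfies $2\phi'-\phi''=\gamma\phi$, where $\gamma=3\eps(2-3\eps)>4\eps$. Suppose that $M=\max_{[0,b]}f/\phi$ exceeds $1$. Then the nonnegative function $M\phi-f$ vanishes at an interior point. At that point
\[
0\ge2(M\phi-f)'-(M\phi-f)''=(\gamma-w-\tilde w)f>0,
\]
which is impossible.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{L:lower}
Let $0<A<b/2$ and $\theta=\chi(A)^2$. Then
\begin{align}
h_k(t)&\ge\theta^{2k-1}\Bigl(\frac{t-A}2\Bigr)^{k-1}&&\text{for }k\ge1,\ A\le t\le b-A,\label{E:lower1}\\
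h_k(t)&\ge\chi(t)\chi(b-t)\,e^{-2(b-t)}\,\theta^{2k-1}\Bigl(\frac{b-2A}2\Bigr)^{k-1}&&\text{for }k\ge2,\ 0\le t\le b.\label{E:lower2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{E:lower1} is clear for $k=1$. If it holds for all indices less than $k$, then the sum in \eqref{E:rec} is at least
\[
(k-1)\,\theta^{2k-2}\Bigl(\frac{u-A}2\Bigr)^{k-2}\qquad\text{for }u\in[A,b-A].
\]
By \eqref{E:green}, $g(t,u)\ge\theta/2$ when $A\le u\le t\le b-A$. Integrating over $u\in[A,t]$ gives \eqref{E:lower1} for $k$. For any $t\in[0,b]$ and $u\in[A,b-A]$, \eqref{E:green} also gives $g(t,u)\ge\frac\theta2\chi(t)\chi(b-t)e^{-2(b-t)}$. Integrating over $u\in[A,b-A]$ gives \eqref{E:lower2}.
\end{proof}

\begin{corollary}\label{C:gf}
If $t\to\infty$, $b-t\to\infty$, $b/t\to1$ and $\sigma t/2\to\lambda\in(0,1)$, then $w^b_\sigma(t)\sim\sigma/(1-\lambda)$.
\end{corollary}

\begin{proof}
Fix $\eps<1-\lambda$ and $A>0$. By Lemma~\ref{L:upper} and \eqref{E:lower1}, we eventually have
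\[
\frac{\theta\sigma}{1-\theta^2\sigma(t-A)/2}\le w^b_\sigma(t)\le\frac\sigma{1-\sigma t/(2-2\eps)}.
\]
Divide by $\sigma$, pass to the limit, and then let $\eps\to0$ and $A\to\infty$.
\end{proof}

\subsection{The probability of travelling far}

We also record a classical bound, which comes from the barrier of Keller and Osserman \cite{Keller,Osserman}.

\begin{lemma}\label{L:exit}
The probability that some particle reaches distance $\rho$ from the starting point is at most $24/\rho^2$.
\end{lemma}

\begin{proof}
Start from $x\in B(0,\rho)$ and stop particles on $\partial B(0,\rho)$. Let $Z$ be the number of stopped particles and let $p(x)=\P(Z>0)$. Exactly $(Z-1)_+$ branch points have stopped particles in both of their subtrees. Since $\E Z=1$, (F2) gives $p=1-G[p^2]$, and so $\Delta p=p^2$. The function $U(x)=24\rho^2(\rho^2-|x|^2)^{-2}$ satisfies $\Delta U\le U^2$ and tends to infinity at the boundary. If $p-U$ were positive somewhere, it would have a positive interior maximum, where $\Delta(p-U)\ge p^2-U^2>0$. This is impossible, so $p(0)\le U(0)$.
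\end{proof}

\section{Tail estimates with and without killing (proof of Theorem~\ref{T:tail})}\label{S:tails}

\subsection{Statement of the general estimate}

Fix $x_0>0$ and $T\in[1,\infty]$. In this section, limits are taken along an arbitrary sequence of parameters $(r,t,b)$ such that
\[
r\ge1,\qquad t\to\infty,\qquad t+x_0\le b\le\infty,\qquad b/t\to T.
\]
Let $|x|=re^t$, and define a measure and a random variable by
\[
\mu=|x|^2\,\P_{x,re^b},\qquad X=\frac{2N_r}{r^2t^2}.
\]

\begin{theorem}\label{T:general}
For all $a>0$ and $\delta>0$,
\[
\mu(X\ge a)=e^{-\psi_T(a)t+o(t)},\qquad
\mu(|X-a|<\delta)\ge e^{-\psi_T(a)t-o(t)},\qquad
\mu(X>0)=e^{o(t)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:tail} given Theorem~\ref{T:general}]
Take $r=1$ and $t=\log R-x_0$, with either $b=\infty$ or $b=\log R$. The event in question is $\{X\ge a(\log R/t)^2\}$. This threshold tends to $a$, and $\psi_T$ is continuous, so the result follows on dividing the first estimate by the third.
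\end{proof}

Theorem~\ref{T:general} is a consequence of the following computation.

\begin{proposition}\label{P:moments}
Let $\kappa>0$ and $k=\lceil\kappa t\rceil$. Then
\[
\frac1t\log\int X^k\,\d\mu\longrightarrow\Lambda(\kappa):=\max_{1\le\tau\le T}\Bigl(\kappa\log\frac{\kappa\tau}e-2(\tau-1)\Bigr).
\]
\end{proposition}

The variable $\tau$ corresponds to particles travelling out to radius $re^{\tau t}$. The transition at $a=2$ occurs where the maximiser leaves the endpoint $\tau=1$.

\subsection{From moments to tails}

We use a version of the standard lower bound by exponential tilting; compare \cite{PS} and \cite[Section 2.3]{DZ}.

\begin{lemma}\label{L:tilt}
Let $t\to\infty$ along a sequence, let $\mu_t$ be measures, and let $Y=Y_t$ take values in $[-\infty,\infty)$. Let $\Lambda$ be differentiable on an open interval $J\subset(0,\infty)$. Suppose that for each $\lambda\in J$ there are numbers $\lambda_t\to\lambda$ with
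\[
\int e^{\lambda_ttY}\d\mu_t=e^{\Lambda(\lambda)t+o(t)}.
\]
Fix $\lambda\in J$, and put $y=\Lambda'(\lambda)$ and $I=\lambda y-\Lambda(\lambda)$. Then for every $\delta>0$,
\[
\mu_t(Y\ge y)\le e^{-It+o(t)}\qquad\text{and}\qquad\mu_t(|Y-y|<\delta)\ge e^{-It-o(t)}.
\]
\end{lemma}

\begin{proof}
The first bound is Markov's inequality. For $\lambda'>\lambda$ in $J$,
\[
\int_{Y\ge y+\delta}e^{\lambda_ttY}\d\mu_t\le\exp\Bigl(\bigl[\Lambda(\lambda')-(\lambda'-\lambda)(y+\delta)\bigr]t+o(t)\Bigr).
\]
The square bracket is less than $\Lambda(\lambda)$ when $\lambda'$ is close to $\lambda$. The event $\{Y\le y-\delta\}$ is treated in the same way, with $\lambda'<\lambda$. Hence $\{|Y-y|<\delta\}$ eventually carries at least half of $\int e^{\lambda_ttY}\d\mu_t$, and its measure is at least $e^{-(I+\lambda\delta)t-o(t)}$. Apply this with arbitrarily small values of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general} given Proposition~\ref{P:moments}]
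The maximum defining $\Lambda(\kappa)$ is attained at the point $\tau_\kappa$ of $[1,T]$ closest to $\kappa/2$. It follows that $\Lambda$ is differentiable, with $\Lambda'(\kappa)=\log(\kappa\tau_\kappa)$. The map $\kappa\mapsto\kappa\tau_\kappa$ is a bijection of $(0,\infty)$, so we may choose $\kappa$ with $\kappa\tau_\kappa=a$. The convex function $\tau\mapsto2(\tau-1)+a/\tau$ has derivative $2-\kappa/\tau_\kappa$ at $\tau_\kappa$, so it is minimised over $[1,T]$ at this point. Therefore
\[
\kappa\Lambda'(\kappa)-\Lambda(\kappa)=\kappa+2(\tau_\kappa-1)=\psi_T(a).
\]
Lemma~\ref{L:tilt} with $Y=\log X$ now gives the second estimate and the upper bound in the first. For the lower bound in the first, use a small window centred at some $a'>a$ and let $a'\downarrow a$. Finally, $\mu(X>0)\ge\mu(X\ge a)\ge e^{-at-o(t)}$ for every $a>0$, while Lemma~\ref{L:exit} with $\rho=|x|/2$ gives $\mu(X>0)\le96$ for large $t$.
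\end{proof}

\subsection{Proof of Proposition~\ref{P:moments}}

By Stirling's formula,
\begin{equation}\label{E:stirling}
k!\,t^{-k}=\exp\bigl(t\kappa\log(\kappa/e)+o(t)\bigr).
\end{equation}
Let $N^{(c)}$ be the number of pioneers of $B(0,r)$ when particles are killed at radius $re^c$. This is nondecreasing in $c$, with $N^{(t)}=0$ and $N^{(c)}\uparrow N^{(\infty)}$.

\paragraph{Lower bound.}
Fix a finite $\tau\in[1,T]$ and let $c=\min(b,\tau t+x_0)$, so that $c/t\to\tau$ and $c-t\ge x_0$. We have $N_r^k\ge k!\binom{N^{(c)}}k$. Apply \eqref{E:lower2} with $c$ in place of $b$ and with $A=\log t$. Since $\theta\to1$, this gives
\[
\int X^k\d\mu\ge k!\Bigl(\frac2{t^2}\Bigr)^kh_k(t)\ge k!\Bigl(\frac\tau t\Bigr)^ke^{-2(\tau-1)t-o(t)}.
\]
Now use \eqref{E:stirling} and optimise over $\tau$.

\paragraph{Upper bound.}
Fix $0<\eps\le1/5$. For $0\le n\le n'$ and $q>0$, the exponential series shows that
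\[
(n')^k-n^k\le k!\,q^{-k}\bigl(e^{qn'}-e^{qn}\bigr).
\]
For $c\ge t$, take $\sigma=2(1-2\eps)/c$ and $q=\log(1+\sigma r^{-2})$. When $t$ is large, Lemma~\ref{L:difference} applies with $c$ in place of $b$, and $q\ge2(1-3\eps)/(r^2c)$. By \eqref{E:gf},
\[
|x|^2\,\E\bigl[(N^{(c+1)})^k-(N^{(c)})^k\bigr]\le k!\Bigl(\frac{r^2c}{2(1-3\eps)}\Bigr)^ke^{-(2-3\eps)(c-t)}.
\]
Sum this over $c=t+j$ for the integers $0\le j<b-t$. Writing $\tau=1+j/t$ and keeping a factor $e^{-\eps j}$ for the summation, we obtain
\[
\int X^k\d\mu\le\frac1{1-e^{-\eps}}\sup_{1\le\tau\le b/t}k!\Bigl(\frac\tau{(1-3\eps)t}\Bigr)^ke^{-(2-4\eps)(\tau-1)t}.
\]
The supremum is attained at some $\tau\le1+k/t$, which stays bounded. Use \eqref{E:stirling}, let $t\to\infty$, and then let $\eps\to0$. \qed

\section{Thick points (proof of Theorem~\ref{T:thick})}\label{S:thick}

\subsection{Strategy of the proof}

We will show that, for every $\eta>0$ and uniformly in $z_0\in B(0,R/2)$,
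\begin{align}
\P_{z_0,\infty}\bigl(\#\Tc_R(a)\ge R^{4-a+\eta}\bigr)&=o(R^{-2})&&\text{for }a>0,\label{E:U}\\
\P_{z_0,R}\bigl(\zeta>R^2,\ \#\Tc_R(a)<R^{4-a-\eta}\bigr)&=o(R^{-2})&&\text{for }0<a<4.\label{E:L}
\end{align}
As killing only removes pioneers, both estimates then hold both with and without killing. By (F1), the two events have vanishing probability given $\zeta>R^2$. This is the claim about $\#\Tc_R(a)$. It also shows that, with high probability, $\Tc_R(a)$ is empty if $a>4$ and nonempty if $a<4$, which is the claim about the supremum.

\begin{remark}
One may equally condition on the survival of the killed process up to time $R^2$. This event is contained in $\{\zeta>R^2\}$. It has probability at least $cR^{-2}$, because the killed population at time $R^2$ has mean bounded below and second moment at most $1+R^2$.
\end{remark}

\begin{proof}[Proof of \eqref{E:U}]
Let $\rho=R\log R$ and let $E$ be the event that all particles stay in $B(z_0,\rho)$. By Lemma~\ref{L:exit}, $\P(E^c)=o(R^{-2})$. On $E$, and for large $R$, each thick point $z$ satisfies $1<|z-z_0|\le2\rho$, and $N_{z,1}$ is unaffected by killing outside $B(z,3\rho)$. Fix a small $\eps>0$. Apply \eqref{E:gf} and Lemma~\ref{L:upper} with $r=1$, $b=\log(3\rho)$ and $\sigma=2(1-2\eps)/b$. By Markov's inequality,
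\[
\E\bigl[\#\Tc_R(a)\,\mathbf 1_E\bigr]\le\sum_{1<|z-z_0|\le2\rho}\frac{|z-z_0|^{-2}}{(1+\sigma)^{a(\log R)^2/2}-1}\le R^{2-(1-2\eps)a+o(1)}.
\]
Choose $\eps<\eta/(2a)$ and use Markov's inequality once more.
\end{proof}

The lower bound rests on the next proposition, whose proof occupies Sections~\ref{S:one} and~\ref{S:two}.

\begin{proposition}\label{P:trial}
Let $0<a<4$ and $\eps>0$, and let $\rho$ be large enough. Suppose that $|y-y'|=\rho$. Start from one particle at $y$ and kill particles outside $B(y,\rho\log\rho)$. Then, with probability at least $\rho^{-2-\eps}$, there are at least $\rho^{4-a-\eps}$ points $z\in\Z^4\cap B(y',\rho/2)$ with $N_{z,1}\ge\frac{a-\eps}2(\log\rho)^2$.
\end{proposition}

\begin{proof}[Proof of \eqref{E:L} given Proposition~\ref{P:trial}]
Choose $a'$ with $a<a'<\min(4,a+\eta)$. Then choose $\eps>0$ so small that
\[
(a'-\eps)(1-\eps)^2>a\qquad\text{and}\qquad(4-a'-\eps)(1-\eps)>4-a-\eta.
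\]
Let $\rho=R^{1-\eps}$ and $R'=R/\log R$. Let $\Lc$ be the line of particles that first reach $\partial B(z_0,R')$ no later than time $R^2/2$.

For a point of $\Lc$ at position $y$, set $y'=y+\rho(y-z_0)/R'$. Call the point \emph{successful} if its subtree realises the event of Proposition~\ref{P:trial} with parameter $a'$. The unit balls involved are disjoint from the closure of $B(z_0,R')$, so their pioneers in the subtree are pioneers of the whole process. All the paths involved stay in $B(0,R)$. Hence one success implies that $\#\Tc_R(a)\ge R^{4-a-\eta}$. By (F3), the points of $\Lc$ succeed independently, each with probability at least $p=R^{-2+\eps}$.

If $\zeta>R^2$, then either some ancestral path stays in $B(z_0,R')$ until time $R^2/2$, or the subtree of some point of $\Lc$ survives for time $R^2/2$. By (F2), the first event has probability at most $Ce^{-c(\log R)^2}=o(R^{-2})$. Given $\#\Lc=n\ge1$, the probability that the second event occurs with no success is at most
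\[
n\cdot4R^{-2}\cdot(1-p)^{n-1}\le4R^{-2}/p,
\]
by (F1) and a union bound over the surviving subtree. Finally, $\P(\Lc\ne\emptyset)\le24/(R')^2$ by Lemma~\ref{L:exit}. The second event thus contributes at most $96(\log R)^2R^{-2-\eps}=o(R^{-2})$.
\end{proof}

\subsection{One-point estimate}\label{S:one}

We first compute the cost of passing from one scale to the next.

\begin{lemma}\label{L:step}
Fix $0<u_0<u_1$ and $\delta>0$. Let $\ell\to\infty$, with $r\ge1$ depending arbitrarily on $\ell$. Start $n=\frac12(u_0^2+o(1))(re^\ell\ell)^2$ particles on $\partial B(0,re^\ell)$ and kill particles at radius $\ell re^\ell$. Then the total number $N$ of pioneers of $B(0,r)$ satisfies
\[
\P\Bigl(\Bigl|\frac{\sqrt{2N}}{r\ell}-u_1\Bigr|<\delta\Bigr)\ge e^{-(u_1-u_0)^2\ell-o(\ell)}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in(0,1)$ and $\sigma=2\lambda/\ell$. By independence, \eqref{E:gf} and Corollary~\ref{C:gf} (with $t=\ell$ and $b=\ell+\log\ell$),
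\[
\E\bigl[(1+\sigma r^{-2})^N\bigr]=\exp\Bigl(\frac{u_0^2\lambda}{1-\lambda}\,\ell+o(\ell)\Bigr).
\]
The left side is $\E[e^{\lambda_\ell\ell Y}]$, where $Y=2N/(r\ell)^2$ and $\lambda_\ell\to\lambda$. Apply Lemma~\ref{L:tilt} at $\lambda=1-u_0/u_1$, where $y=u_1^2$ and $I=(u_1-u_0)^2$.
\end{proof}

We now work in the setting of Proposition~\ref{P:trial}. Let $\alpha=\sqrt a$, fix an integer $K>\max(2,1/\alpha)$, and put
\[
\ell=\frac{\log\rho}K,\qquad r_j=\rho e^{-j\ell}\quad(0\le j\le K),\qquad V=\Z^4\cap B(y',r_2).
\]
Note that $r_K=1$ and that $|z-y|\sim\rho$ uniformly in $z\in V$. Below, $O(\ell)$ denotes a quantity bounded by an \emph{absolute} constant times $\ell$ once $\rho$ is large in terms of $a$ and $K$. Thus $e^{O(\ell)}=\rho^{O(1/K)}$.

For $z\in V$, let $\Pc_0(z)$ consist of the root. Let $\Pc_{j+1}(z)$ be the set of pioneers of $B(z,r_{j+1})$ that descend from a point of $\Pc_j(z)$ along a path inside $B(z,\ell r_j)$. Each of these sets is a line. All these paths lie in $B(y,\rho\log\rho)$, so the killing in Proposition~\ref{P:trial} can be ignored. Call $z$ \textbf{perfect} if
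\[
Y_j(z):=\frac{\sqrt{2\,\#\Pc_j(z)}}{r_j\ell}\qquad\text{satisfies}\qquad|Y_j(z)-\alpha j|<\frac1K\quad\text{for all }1\le j\le K.
\]
Taking $j=K$, we see that every perfect point has
\begin{equation}\label{E:perfect}
N_{z,1}\ge\tfrac12(\alpha-K^{-2})^2(\log\rho)^2.
\end{equation}

\begin{lemma}\label{L:one}
Uniformly in $z\in V$, we have $\P(z\text{ is perfect})\ge\rho^{-2-a}e^{-O(\ell)}$.
\end{lemma}

\begin{proof}
By (F3) and rotational invariance, $(Y_j(z))_{j\ge1}$ is a Markov chain. Theorem~\ref{T:general}, with $r=r_1$, $t=\ell+o(1)$ and $b=\ell+\log\ell$, shows that $Y_1(z)$ lies in its window with probability at least $\rho^{-2}e^{-a\ell-o(\ell)}$. From any state in the $j$th window, the chain enters the next window with probability at least $e^{-(\alpha+1/K)^2\ell-o(\ell)}$. This is Lemma~\ref{L:step} with $r=r_{j+1}$ and $u_1=\alpha(j+1)$; the bound is uniform over the window, as one sees by passing to subsequences along which the initial state converges. Multiply these bounds and use $K(\alpha+1/K)^2\le aK+5$.
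\end{proof}

\subsection{Two-point estimate}\label{S:two}

\begin{lemma}\label{L:two}
Uniformly in $z,z'\in V$,
\[
\P(z\text{ and }z'\text{ are perfect})\le\rho^{-2-2a}\Bigl(\frac\rho{1+|z-z'|}\Bigr)^ae^{O(\ell)}.
\]
\end{lemma}

\begin{proof}
Let $j$ be the least index in $\{1,\dots,K-1\}$ with $|z-z'|>2\ell r_j$, and let $j=K$ if there is none. Then $j\ge3$ and $|z-z'|\le2\ell r_{j-1}$, so that $e^{j\ell}=\rho/r_j\le e^{O(\ell)}\rho/(1+|z-z'|)$. Since $e^{K\ell}=\rho$, it suffices to prove that
\begin{equation}\label{E:two}
\P(z\text{ and }z'\text{ are perfect})\le\rho^{-2}\,e^{-aj\ell}\,e^{-2a(K-j)\ell}\,e^{O(\ell)}.
\end{equation}

\emph{Outer scales.} Let $i=j-2$ and let $S$ be the hitting time of $B(z,r_i)$. The event $E=\{Y_i(z)>\alpha i-1/K\}$ belongs to $\Fc_S$ and holds if $z$ is perfect. Now $\#\Pc_i(z)$ is at most the number of pioneers of $B(z,r_i)$ with killing outside $B(z,\ell\rho)$. Theorem~\ref{T:general}, with $r=r_i$, $t=i\ell+o(1)$ and $b=i\ell+\log\ell$, therefore gives
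\[
\P(E)\le\rho^{-2}\exp\Bigl(-\frac{(\alpha i-1/K)^2}i\,\ell+o(\ell)\Bigr)\le\rho^{-2}e^{-aj\ell+O(\ell)}.
\]
This proves \eqref{E:two} when $j=K$.

\emph{Inner scales.} Suppose that $j<K$. The balls $B(z,\ell r_j)$ and $B(z',\ell r_j)$ then have disjoint closures, both contained in $B(z,r_i)$. For $v\in\Pc_j(z)$, let $\xi_v$ be the number of pioneers of $B(z,1)$ that descend from $v$ along a path inside $B(z,\ell r_j)$. Define $\xi_v$ for $v\in\Pc_j(z')$ in the same way, around $z'$. Let $\sigma=2/(K\ell)$. By \eqref{E:gf} and Corollary~\ref{C:gf}, with $t=(K-j)\ell$ and $\lambda=1-j/K$,
\[
m:=\E_{r_j,\ell r_j}\bigl[(1+\sigma)^{N_1}\bigr]=1+\frac{2+o(1)}{j\ell\,r_j^2}.
\]
We claim that
\begin{equation}\label{E:product}
\Pi:=\prod_{v\in\Pc_j(z)\cup\Pc_j(z')}\frac{(1+\sigma)^{\xi_v}}m\qquad\text{satisfies}\qquad\E[\Pi\mid\Fc_S]=1.
\end{equation}
Some care is needed, because a point of one of the two lines may descend from a point of the other. Let $S_z$ and $S_{z'}$ be the stopping times that define $\Pc_j(z)$ and $\Pc_j(z')$. Put $S_1=S_z\wedge S_{z'}$ and $S_2=S_z\vee S_{z'}$, so that $S\le S_1\le S_2$. Then $\Pc_j(z)\cup\Pc_j(z')$ is the disjoint union of $\Lc_{S_1}$ and $\Lc_{S_2}$, and we factor $\Pi=\Pi_1\Pi_2$ accordingly. A path that is in one of the two balls at time $S_1$ must leave that ball before time $S_2$. Hence $\Pi_1$ is $\Fc_{S_2}$-measurable. By (F3), $\E[\Pi_2\mid\Fc_{S_2}]=1$ and $\E[\Pi_1\mid\Fc_{S_1}]=1$, and \eqref{E:product} follows.

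If $z$ is perfect, then
\[
\sum_{v\in\Pc_j(z)}\xi_v\ge\#\Pc_K(z)\ge\tfrac12(\alpha K-1)^2\ell^2
\qquad\text{and}\qquad
\#\Pc_j(z)\le\tfrac12(\alpha j+1)^2r_j^2\ell^2,
\]
and likewise for $z'$. When both points are perfect, it follows that
\[
\log\Pi\ge2\Bigl(\frac{(\alpha K-1)^2}K-\frac{(\alpha j+1)^2}j\Bigr)\ell-o(\ell)\ge2a(K-j)\ell-O(\ell).
\]
By \eqref{E:product} we have $\E[\Pi\mathbf 1_E]=\P(E)$, so Markov's inequality gives \eqref{E:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:trial}]
Let $Z$ be the number of perfect points in $V$. We have $\#V\ge\rho^4e^{-O(\ell)}$. Since $a<4$, we also have $\sum_{z,z'\in V}(1+|z-z'|)^{-a}\le C_a\rho^{8-a}$. Lemmas~\ref{L:one} and~\ref{L:two} thus give
\[
\E Z\ge\rho^{2-a}e^{-O(\ell)}\qquad\text{and}\qquad\E Z^2\le\rho^{6-2a}e^{O(\ell)}.
\]
By Lemma~\ref{L:exit}, $\P(Z>0)\le96\rho^{-2}$, so $\E[Z\mid Z>0]\ge\rho^{4-a}e^{-O(\ell)}$. The Paley--Zygmund inequality, applied under $\P(\,\cdot\mid Z>0)$, yields
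\[
\P\Bigl(Z\ge\tfrac12\E[Z\mid Z>0]\Bigr)\ge\frac{(\E Z)^2}{4\,\E Z^2}\ge\rho^{-2}e^{-O(\ell)}.
\]
Recall that $e^{O(\ell)}=\rho^{O(1/K)}$. In view of \eqref{E:perfect}, it remains only to take $K$ large in terms of $a$ and $\eps$.
\end{proof}

\end{document}
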